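# The symplectic jeu de taquin from the ordinary one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lecouvey's theorem that Sheats's symplectic jeu de taquin slides are crystal isomorphisms, so that rectification is independent of all choices. The presentation of the plactic monoid of type $C_n$ and the symplectic Robinson–Schensted correspondence follow. The method is to index the letters by all integers. The last Kashiwara operator then becomes a product of type A operators and one harmless relabelling, and type A operators carry every symplectic slide to an ordinary one.

## 1. Previous work and what is new

Relations for the plactic monoid of type $C_n$ were stated without proof by Lascoux, Leclerc and Thibon [LLT]. Littelmann [Li] described the relations in every type through crystal isomorphisms. Sheats [Sh] constructed a symplectic jeu de taquin and conjectured that it respects the relations and is confluent. Lecouvey [Le] proved the explicit presentation and both conjectures.

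Heo and Kwon [HK] later expressed Sheats's slide through type A slides in the spinor model. Other later work, such as [Sa] and [ATT], uses Lecouvey's theorem as an input. His proof is the simplest I know in the literature.

The theorem below is Lecouvey's. The contribution here is a simpler proof, based on two observations about the alphabet $\mathbb Z\sqcup\overline{\mathbb Z}$.

1. The operator $f_n$ can be computed by sending one letter far away with type A operators, barring it, and bringing it back (Lemma 1). A slide does not notice the bar on a distant letter.
2. Type A operators can pull the barred and unbarred letters apart. The symplectic slide is then Schützenberger's slide (Proposition 8).

| Step | In [Le] | Here |
|---|---|---|
| Slides commute with $f_n$ | case analysis of configurations | observation 1 |
| Slides are injective | analysis of highest weight vertices | observation 2 |
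| Slides are well defined | imported from [Sh, §9] | proved, using observation 2 |
| The column map $\Phi$ respects type A operators | six cases | one two-letter swap |
| $R_1,R_2$ respect the operators | separate case analysis | special case of a slide |
| $R_3$ respects the operators | separate case analysis | deletion of a factor $\bar0\,0$ |

Several ingredients are borrowed. The two-letter swap is a relation in Kwon's plactic algebra [Kw, (4.1)], and the parking rule is a form of the matching rule of [NY]. The factorization in Proposition 7 and the reduction to highest weight words in §7 follow [Le]. No result proved in [Le] is assumed.

## 2. Definitions and statement

### Words

Let $\mathcal Z$ consist of letters $a$ and $\bar a$ for all integers $a$, ordered by
$$\cdots<0<1<2<\cdots\quad\cdots<\bar2<\bar1<\bar0<\cdots .$$
Both $a$ and $\bar a$ have *index* $a$. Let $\mathcal C_n$ be the set of letters with index in $[1,n]$. The *weight* of a word has $a$-th coordinate $\#a-\#\bar a$.

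For $i\in\mathbb Z$, mark the letters $i,\overline{i+1}$ of a word with $+$ and the letters $i+1,\bar i$ with $-$. Ignoring unmarked letters, cancel factors $+-$ repeatedly. The operator $F_i$ changes the leftmost surviving $+$ by $i\mapsto i+1$ or $\overline{i+1}\mapsto\bar i$. The operator $E_i$ makes the reverse change at the rightmost surviving $-$. If there is no such sign, the operator is undefined.

The Kashiwara operators on $\mathcal C_n^*$ are $e_i=E_i$ and $f_i=F_i$ for $1\le i<n$, together with $e_n,f_n$. The last two follow the same rule, with $n$ marked $+$, $\bar n$ marked $-$, and the change $n\leftrightarrow\bar n$.

A *subcrystal* is a set of words stable under all $e_i,f_i$. An *isomorphism* is a bijection commuting with them. Throughout, "commutes" includes that one side is defined exactly when the other is. Write $u\sim v$ if an isomorphism of connected components sends $u$ to $v$.

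An operator either acts on a given factor of a word or changes a letter outside it. Which happens, and which outside letter changes, depends on the factor only through its surviving signs. So a map that commutes with an operator still does so when applied to a factor in fixed positions. We use this freely.

### Columns

A *column* is a finite subset of $\mathcal Z$, identified with its increasing word. Write it as $C=A\bar D$ with $A,D\subset\mathbb Z$.

Let $I=A\cap D=\{z_1>\dots>z_r\}$. Let $t_k$ be the largest integer outside $A\cup D$ that is less than $z_k$ and, if $k>1$, less than $t_{k-1}$. Put $J=\{t_1,\dots,t_r\}$ and
$$A^*=(A\setminus I)\cup J,\qquad D^*=(D\setminus I)\cup J,$$
$$lC=A^*\bar D,\qquad rC=A\bar D^*,\qquad \Phi C=A^*\bar D^*.$$
Each of $lC$ and $rC$ has exactly one letter for each index in the *support*
$$\operatorname{supp}C=A^*\sqcup D=A\sqcup D^*.$$

For $C\subset\mathcal C_n$ and $m\ge0$, put
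$$h(m)=\#\{\text{letters of }C\text{ of index}\le m\}-m .$$
Call $C$ *admissible* if $\max h=0$, and *critical* if $\max h=1$. For critical $C$, let $z$ be least with $h(z)=1$. Then $z,\bar z\in C$, and the *contraction* of $C$ is $\widetilde C=C\setminus\{z,\bar z\}$.

The critical columns are exactly the non-admissible columns whose proper factors are all admissible. Indeed, deleting a letter lowers $h$ by at most one, and both end letters of a critical column have index at most $z$.

Let $\equiv$ be the congruence on $\mathcal C_n^*$ generated by the following relations.

* $R_1$: $yzx\equiv yxz$ for $x\le y<z$, and $xzy\equiv zxy$ for $x<y\le z$, in both cases with $z\ne\bar x$.
* $R_2$: $y\,\overline{x-1}\,(x-1)\equiv yx\bar x$ and $x\bar xy\equiv\overline{x-1}\,(x-1)\,y$, for $1<x\le n$ and $x\le y\le\bar x$.
* $R_3$: $C\equiv\widetilde C$ for critical $C$.

### Tableaux and slides

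A *$\mathcal Z$-tableau* is a filling $T$ of a skew shape $\lambda/\mu$ by columns $C_1,\dots,C_m$ such that $rC_j\le lC_{j+1}$ in every common row. It is *admissible* if its columns are. A *symplectic tableau* is an admissible tableau of straight shape. Operators act on fillings through the reading word $w(T)=C_m\cdots C_1$.

Put a hole in an inner corner $c$, that is, a removable cell of $\mu$. Let $s$ be the number of its column. At any moment, write $C_1$ for the letters in the hole's column and $C_2$ for the next column. Let $a$ be the entry of $rC_1$ below the hole, and $b$ the entry of $lC_2$ to its right.

* If neither exists, delete the hole and stop.
* If $a\le b$, or only $a$ exists, move the hole down.
* Otherwise move the hole right and replace the two columns by $C_1',C_2'$, where
$$\begin{aligned}
C_1'&=C_1+b, & \Phi C_2'&=\Phi C_2-b &&\text{if $b$ is unbarred},\\
\Phi C_1'&=\Phi C_1+b, & C_2'&=C_2-b &&\text{if $b$ is barred}.
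\end{aligned}\tag{1}$$

Here $+b$ and $-b$ add and remove a letter. Columns are always written increasingly in the cells other than the hole.

Call the result $S(T)$. For admissible $T$, put $\operatorname{SJDT}(T,c)=S(T)$ unless column $s$ of $S(T)$ is critical. In that case, contract this column and remove its top and bottom cells.

This is the algorithm of [Sh] and [Le]. We shall see that, on admissible input, the only index used outside $[1,n]$ is $0$, which is called $a_1$ in [Le].

### The two inputs

We use two standard results, both also used in [Le].

**(KN)** Each component of $\mathcal C_n^*$ has a unique highest weight word, meaning one on which no $e_i$ is defined. Its weight is a partition with at most $n$ parts. Two components are isomorphic exactly when these weights agree. The readings of the symplectic tableaux of shape $\lambda$ form one component, of highest weight $\lambda$. See [KN], and [Sh, Appendix] for the description of these tableaux by $lC$ and $rC$.

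**(A)** Schützenberger's slides preserve ordinary semistandard skew tableaux and are reversible. The type A operators preserve these tableaux and commute with the slides. See [vL], especially Theorem 3.3.1.

By (KN), each word $u$ has a unique symplectic tableau $P(u)$ with $w(P(u))\sim u$. Let $Q(u)$ be the sequence of shapes of $P(v)$, as $v$ runs through the prefixes of $u$. An *$n$-oscillating tableau* of length $\ell$ is a sequence $\varnothing=Q_0,\dots,Q_\ell$ of partitions with at most $n$ parts, consecutive ones differing by one cell.

**Theorem (Lecouvey).**

**(a)** Fix $\lambda/\mu$ and an inner corner $c$. The readings of the admissible tableaux $T$ of this shape form a subcrystal. Each $\operatorname{SJDT}(T,c)$ is a well-defined admissible tableau, and $w(T)\mapsto w(\operatorname{SJDT}(T,c))$ is a crystal isomorphism onto its image.

**(b)** For $u,v\in\mathcal C_n^*$, we have $u\sim v$ if and only if $u\equiv v$.

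**(c)** Slides preserve the class of $w(T)$ modulo $\equiv$. Iterating them in any order ends at $P(w(T))$.

**(d)** The map $u\mapsto(P(u),Q(u))$ is a bijection from words of length $\ell$ to pairs consisting of a symplectic tableau and an $n$-oscillating tableau of length $\ell$ ending at its shape.

## 3. Two identities on words

**Lemma 1.** Let $M>n$, and let $\tau$ exchange the letters $M$ and $\bar M$. On $\mathcal C_n^*$,
$$f_n=F_nF_{n+1}\cdots F_{M-1}\;\tau\;F_{M-1}\cdots F_{n+1}F_n .$$
The same identity holds with $e,E$ in place of $f,F$.

*Proof.* On $\mathcal C_n^*$, the operators $F_n$ and $f_n$ see the same signs. So $F_n$ selects the same letter $n$ as $f_n$, if any, and changes it to $n+1$. This is now the only letter of index greater than $n$. All the remaining factors except the last therefore act on it:
$$n+1\to\cdots\to M\to\bar M\to\cdots\to\overline{n+1}.$$
The last $F_n$ sees the original signs again. It selects the same position and produces $\bar n$. The proof for $e_n$ is the same. ∎

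**Lemma 2.** The bijection $\sigma$ defined by
$$a\,\bar d\mapsto\bar d\,a\quad(a\ne d),\qquad a\,\bar a\mapsto\overline{a-1}\,(a-1)$$
commutes with all $E_i,F_i$.

*Proof.* It matches the two $i$-strings
$$i\,\overline{i+1}\to(i+1)\,\overline{i+1}\to(i+1)\,\bar i
\qquad\text{and}\qquad
\overline{i+1}\,i\to\bar i\,i\to\bar i\,(i+1).$$
Any other word $a\bar d$ with $a\neq d$ has at most one marked letter, so the swap is harmless. Any other word $a\bar a$ has no surviving sign, and neither does its image. ∎

## 4. Columns

For finite $A,D\subset\mathbb Z$, start a car at each $a\in A$. One at a time, each car parks at the largest integer $\le a$ that is outside $D$ and not yet taken. Let $A{\downarrow}D$ be the set of places taken. Define $A{\uparrow}D$ likewise, driving upward.

The order of the cars does not affect this set. Two consecutive cars either head for different vacant places, or together take one vacant place and the next.

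Let the cars of $A\setminus D$ go first, and then those of $I$ in decreasing order. This reproduces the definition of $J$, so
$$A^*=A{\downarrow}D\qquad\text{and, symmetrically,}\qquad D^*=D{\downarrow}A .$$

**Lemma 3.** Moving the unbarred letters to the right by $\sigma$ turns $A\bar D$ into $\bar D^*A^*$. In particular, this transformation commutes with all $E_i,F_i$. The map $\Phi$ is a bijection on columns, and
$$A=A^*{\uparrow}D^*,\qquad D=D^*{\uparrow}A^*.$$

*Proof.* Let $a=\max A$, and let $t$ be the largest integer $\le a$ outside $D$. Passing $a$ through $\bar D$ lowers each of the indices $a,a-1,\dots,t+1$ by one, and $a$ emerges as $t$. The barred word stays increasing. Its indices below $a$ are now those of $D\cup\{t\}$.

Continuing, the letters of $A$ park in decreasing order and take decreasing places. So the unbarred output is the increasing word $A^*$. Since $\sigma$ preserves weight, the barred output is $\bar D^*$.

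In the same way, $\sigma^{-1}$ turns any word $\bar D'A'$ with increasing halves into a column with unbarred part $A'{\uparrow}D'$. This gives bijectivity and the first formula. The second follows by exchanging $A$ and $D$. ∎

**Lemma 4.** A column is admissible if and only if its support lies in $[1,n]$. If $C$ is critical, then $\min J=0$, the column $\widetilde C$ is admissible, and
$$l\widetilde C=lC\setminus\{0,\bar z\},\qquad r\widetilde C=rC\setminus\{z,\bar0\},\qquad \Phi\widetilde C=\Phi C\setminus\{0,\bar0\}.\tag{2}$$
The admissible columns form a subcrystal, and so do the critical ones. Contraction is injective and commutes with all $e_i,f_i$.

*Proof.* Let $C\subset\mathcal C_n$. The set $J$ is obtained by parking the cars of $I$ in the *free* places, those outside $A\cup D$.

We use the usual parking criterion: all cars starting above $p$ park above $p$ if and only if no interval $(p,m]$ has more cars than free places. Necessity is clear. Conversely, if a car reaches $p$, let $m+1$ be the first vacant place above $p$. That car and all those parked in $(p,m]$ started in $(p,m]$.

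Now $h(m)$ counts cars minus free places in $[1,m]$. Taking $p=0$ gives the first assertion. Taking $p=-1$ shows that $C$ is critical exactly when $\min J=0$.

Let $C$ be critical, and let the car $z$ go last. The cars above $z$ park above $z$, because $h\le h(z)$. The cars below $z$ park above $0$, by minimality of $z$. So $z$ takes the place $0$, and no other car passes $z$. Contraction therefore just removes $z$ from $I$ and $0$ from $J$. This proves (2), admissibility of $\widetilde C$, and injectivity.

In terms of the word $\bar D^*A^*$, admissibility and criticality are read from the letters of index $\le0$, and contraction deletes the central factor $\bar0\,0$. For $1\le i<n$ the operators ignore these letters, so Lemma 3 gives the remaining claims.

The operators $e_n,f_n$ act on a column only by exchanging a lone $n$ with a lone $\bar n$. This leaves $h$ unchanged and commutes with deleting a pair. ∎

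## 5. Slides over $\mathcal Z$

Write $C_j=A_j\bar D_j$. By Lemma 3, the move (1) makes sense for any $b\in lC_2\setminus rC_1$.

**Lemma 5.** In such a move:

(i) $rC_2'=rC_2-b'$ for a letter $b'$ in the row of $b$ or lower.

(ii) The support of $C_1$ gains one integer. It is the first missing one among $d,d-1,\dots$ if $b=d$, and among $d,d+1,\dots$ if $b=\bar d$.

*Proof.* (i) If $b$ is unbarred, $D_2^*$ is fixed and $A_2=A_2^*{\uparrow}D_2^*$ loses a car. If $b$ is barred, $A_2$ is fixed and $D_2^*=D_2{\downarrow}A_2$ loses a car. Letting that car go last shows that $rC_2$ just loses one letter. If instead the cars go in order from top to bottom, they fill their half of $rC_2$ from top to bottom. So the rows above $b$ are unaffected.

(ii) The support is $D_1\cup(A_1{\downarrow}D_1)$, and also $A_1^*\cup(D_1^*{\uparrow}A_1^*)$. Use the first expression if $b=d$ and the second if $b=\bar d$, and let the new car $d$ go last. ∎

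For columns $X,Y$ and $t\in\mathcal Z$, put
$$g(t)=\#\{y\in Y:y\le t\}-\#\{x\in X:x\le t\},\qquad \delta(X,Y)=\max g\ge0 .$$
Place $X$ to the left of $Y$, starting $k\ge0$ rows lower. Counting entries gives, for $y\in Y$,
$$g(y)\le k\iff y\text{ lies above the top of }X\text{ or has a left neighbour}\le y.\tag{3}$$
Thus $X,Y$ form a semistandard skew tableau exactly when $\delta(X,Y)\le k$.

For adjacent columns $C_1,C_2$ we always take $(X,Y)=(rC_1,lC_2)$, and we write $\Delta(C_1,C_2)=\delta(rC_1,lC_2)$. If $\Delta>0$, the least letter $b$ maximizing $g$ lies in $lC_2\setminus rC_1$. Let $H$ denote the move (1) with this $b$.

**Lemma 6.** Let $k_j$ be the offset between the tops of columns $j$ and $j+1$ in $\lambda/(\mu-c)$. The slide of a $\mathcal Z$-tableau is well defined and proceeds as follows, for $j=s,s+1,\dots$. If $\Delta(C_j,C_{j+1})\le k_j$, it ends at the bottom of column $j$. Otherwise it applies $H$ to these two columns and passes to column $j+1$.

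*Proof.* While the hole is in column $j$, we have $rC_j\le lC_{j+1}$ in all other common rows. This holds at the start and survives vertical moves. It also holds when the hole enters a new column, because by Lemma 5(i) no entry of that column's $r$-form increases.

By (3), the hole therefore descends to the first $y\in lC_{j+1}$ with $g(y)>k_j$ and turns right there. If there is no such $y$, it reaches the bottom.

Pushing the letters above the hole down one row keeps the row inequalities and gives offset $k_j+1$. Hence $g\le k_j+1$, and this $y$ is the least maximizer of $g$. ∎

**Proposition 7.** All $E_i,F_i$ preserve $\mathcal Z$-tableaux and commute with $S$, as maps on fillings.

*Proof.* By (A), the operators preserve columns and the sizes of their two halves. By (3) and Lemma 6, it suffices to show that they preserve $\Delta$ and commute with $H$.

Suppose both columns are unbarred, or both are barred. Then $\Delta$ is the least offset at which they form an ordinary tableau, and $H$ is the ordinary slide at that offset. So (A) applies.

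In general, Lemma 3 transforms $C_2C_1$ into either of the words
$$\bar D_2^*\,\big[A_2^*A_1\big]\,\bar D_1\qquad\text{and}\qquad A_2\,\big[\bar D_2\bar D_1^*\big]\,A_1^*,$$
compatibly with the operators. Looking at the bracketed factors, we see that $\delta^+=\delta(A_1,A_2^*)$ and $\delta^-=\delta(\bar D_1^*,\bar D_2)$ are invariant. Hence so is
$$\Delta=\max\big(\delta^+,\ |A_2|-|A_1|+\delta^-\big).$$
When $\Delta>0$, the letter $b$ is unbarred exactly when $\Delta=\delta^+$. So this alternative is invariant too.

By (1), $H$ is computed in three steps. Pass to the first word if $b$ is unbarred and to the second if it is barred. Apply the ordinary slide inside the brackets. Return by Lemma 3. Each step commutes with the operators. ∎

**Proposition 8.** If $T$ is a $\mathcal Z$-tableau, so is $S(T)$. For fixed $\lambda/\mu$ and $c$, the word $w(S(T))$ determines $T$.

*Proof.* Call a word *separated* if every unbarred letter has smaller index than every barred letter. The $E_i$ lower unbarred indices and raise barred ones, so they preserve this property.

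*Some product of the $E_i$ makes any given word separated.* On separated words $\sigma^{\pm1}$ merely swaps letters. By Lemma 2 we may therefore assume that the word is $u\bar v$, with its unbarred letters first.

Let its length be $\ell$, and let its indices lie in $[p,q]$. Apply operators $E_i$ with $p-\ell\le i<q$ as long as possible. This ends, since each step lowers a letter in a finite alphabet. At the end, every letter $i+1>p-\ell$ of the unbarred prefix is preceded by an $i$. So the unbarred indices are less than $p$, while the barred ones are still at least $p$.

*On a separated tableau, $S$ is Schützenberger's slide.* Indeed, no column can ever contain a pair $z,\bar z$, so $l$, $r$ and $\Phi$ are all the identity.

Choose a product $E$ that separates $T$. Then $E\,S(T)=S(ET)$ is semistandard and separated, so it is a $\mathcal Z$-tableau. Undoing $E$ with the $F_i$ shows that $S(T)$ is one.

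Now suppose $w(S(T_1))=w(S(T_2))$. By Proposition 7 the same products are defined on $T_1$ and $T_2$, so we may assume both are separated. We go backward through the stages $j$ of Lemma 6, showing that words equal after a stage were equal before it.

If neither slide applies $H$ at stage $j$, this is clear. If both do, it is reversibility of the ordinary slide. Suppose only one does, replacing the factor $YX$ by $(Y-b)(X+b)$. In the other word, the positions of $Y$ hold an untouched column. So $(Y-b)(X+b)$ is increasing, and $b=\max Y$.

Just before $b$, the function $g$ has already taken the value $|Y|-1$. Since $b$ is its least maximizer, $g(b)=|Y|$, so every letter of $X$ exceeds $b$. Thus $(Y-b)(X+b)=YX$, and the stage changed neither word. ∎

For example, $E_2E_1$ carries the symplectic move $2\bar22\mapsto\bar112$ to the ordinary Knuth move $1\bar32\mapsto\bar312$.

## 6. Proof of part (a)

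Let $T$ be admissible.

**Step 1: all columns of $S(T)$ are admissible, except that column $s$ may be critical.**

By Lemma 5(i), losing a letter shrinks the support. So both columns are admissible before each horizontal move, and $C_2'$ is admissible after it. For $C_1'$ there are three cases.

* *$b=\bar d$.* Since $g(\bar d)>g(d-1)$, the column $lC_2$ has more letters of index $\ge d$ than $rC_1$ has. So some integer in $[d,n]$ is missing from $\operatorname{supp}C_1$. By Lemma 5(ii), $C_1'$ is admissible.
* *$b$ is unbarred and $C_1$ is column $j>s$.* Originally $g\le k_j$. The previous move deleted a letter $b'$ from $rC_1$, which raised $g$ only from $b'$ onward. Hence $b'\le b$, so $b'$ is an integer in $[1,b]$ missing from the support. Again $C_1'$ is admissible.
* *$b$ is unbarred and $C_1$ is column $s$.* Then $C_1'=C_1+b\subset\mathcal C_n$ has $\max h\le1$.

In particular, $w(S(T))\in\mathcal C_n^*$.

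**Step 2: all $e_i,f_i$ preserve admissible tableaux and commute with $S$.**

They preserve admissible columns by Lemma 4. For $i<n$, the rest is Proposition 7.

For $i=n$, take $M>n+\lambda_1$. Consider a $\mathcal Z$-tableau of shape $\lambda/\mu$ with one letter of index $M$ and all other letters in $\mathcal C_n$. A slide has fewer than $\lambda_1$ horizontal moves. By Lemma 5, each raises the largest of the other indices by at most one, so these stay below $M$.

Consequently $l$, $r$ and $\Phi^{\pm1}$ leave the distant letter alone and treat the others as if it were absent. The letters $M$ and $\bar M$ compare in the same way with all the other letters present. If the distant letter is itself $b$, both lines of (1) simply transfer it from $C_2$ to $C_1$.

So $\tau$ preserves such $\mathcal Z$-tableaux and commutes with $S$ on them. By Proposition 7, so does every other factor in Lemma 1. That lemma applies both to $T$ and, by Step 1, to $S(T)$. This proves the claim for $e_n$ and $f_n$.

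**Step 3: contraction.**

By Proposition 8, $S(T)$ is a $\mathcal Z$-tableau. Suppose its column $s$, call it $C$, is critical. The bottom entry of $rC$ is $\bar0$, which exceeds every letter of $\mathcal C_n$. So the bottom cell has no right neighbour. The top cell is $c$. Removing these two cells therefore leaves a skew shape.

By (2), $lC$ loses its top entry and one other, while $rC$ loses its bottom entry and one other. In each remaining cell we thus have $l\widetilde C\ge lC$ and $r\widetilde C\le rC$. Hence $\operatorname{SJDT}(T,c)$ is admissible.

By Step 2 and Lemma 4, the shape of $S(T)$ and the need for a contraction are constant on each component, and $\operatorname{SJDT}(\cdot,c)$ commutes with all $e_i,f_i$.

Finally, the length of the output word shows whether a contraction occurred. If it did, the position and length of the factor $\widetilde C$ depend only on $\lambda/\mu$ and $c$. Lemma 4 then recovers $w(S(T))$, and Proposition 8 recovers $T$. So the map is injective. ∎

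## 7. Proof of parts (b), (c) and (d)

**The relations $R_1,R_2$ are slides.** The admissible tableaux of shape $(2,2)/(1)$ have readings $uvt$, where $u,v,t\in\mathcal C_n$, $u<v$, $t\le v$ and $uv\ne1\bar1$. The $l$-form of the right column is $uv$, or $(u-1)v$ if $v=\bar u$. The slide $S$ is therefore as follows.

| Case | $b$ | Resulting word |
|---|---|---|
| $t\le u,\ v\ne\bar t$ | $v$ | $u\,t\,v$ |
| $t>u,\ v\ne\bar u$ | $u$ | $v\,u\,t$ |
| $t<u,\ v=\bar t$ | $v$ | $u\,(t+1)\,\overline{t+1}$ |
| $t\ge u,\ v=\bar u$ | $u-1$ | $\overline{u-1}\,(u-1)\,t$ |

These are exactly the four families in $R_1$ and $R_2$.

By Step 2 for $R_1,R_2$, and by Lemma 4 for $R_3$, each $e_i$ or $f_i$ is defined on both of two congruent words or on neither. When it is defined, the results are congruent.

**(b)** Two congruent words can thus be raised by the same operators to congruent highest weight words. The relations preserve weight, so (KN) shows that $\equiv$ implies $\sim$.

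For the converse, it suffices to show that highest weight words of equal weight are congruent, and then to apply the $f_i$. By the sign rule, a word is of highest weight exactly when the weight of every prefix is a partition.

Put $\gamma_p=12\cdots p$, with $\gamma_0$ empty. For $1\le x\le p$, the two relations in $R_1$ give in turn
$$\gamma_p\,x\equiv1\cdots(x-1)\,x\,x\,(x+1)\cdots p\equiv x\,\gamma_p .$$
Hence the $\gamma_p$ commute modulo $\equiv$. Also $\gamma_{p-1}\,p=\gamma_p$, and $\gamma_p\,\bar p\equiv\gamma_{p-1}$ by $R_3$.

By induction on length, a highest weight word of weight $\nu$ is congruent to the product of the $\gamma_p$ over the column heights $p$ of $\nu$. Indeed, a letter $p$ can be appended only if $p=1$ or there is a column of height $p-1$. A letter $\bar p$ can be appended only if there is a column of height $p$. Commute the corresponding factor to the right end and absorb the new letter. This proves (b).

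**(c)** By (a), a slide preserves the class of the reading word modulo $\sim$. By (b), it preserves the class modulo $\equiv$. Each slide shrinks the outer shape, so any sequence of slides ends at a symplectic tableau. Its reading is equivalent to $w(T)$, so it is $P(w(T))$.

**(d)** An operator either acts on a given prefix or leaves it unchanged, so $Q$ is constant on components. For a highest weight word, $Q$ lists the weights of the prefixes. By the prefix criterion above, this is a bijection from highest weight words of length $\ell$ to $n$-oscillating tableaux of length $\ell$. Thus $Q$ labels the components. By (KN), $P$ maps each component bijectively onto the symplectic tableaux of the final shape of $Q$. ∎
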